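\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Locality of optimal controls for stochastic PDEs]{Exponential locality of optimal controls for dissipative stochastic PDEs in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finite-horizon distributed control of a stochastic reaction-diffusion equation on an interval. The noise is additive space-time white noise, the controls are constrained, and the cost may involve point values of the state. We prove that the optimal feedback at a point depends exponentially little on the state and on the data far from that point, uniformly in the length of the interval. Consequently, controllers that each solve the problem on their own neighbourhood of radius $R$ are jointly optimal up to a cost per unit length that is exponentially small in $R$. No convexity in the state is assumed, and the horizon, the size of the data and the positive noise level are arbitrary. The proof combines an energy bound for cutting the system in two with a gluing of optimal strategies along a space-time cone.
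\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a bounded interval, $U\subset\R$ a compact interval and $W$ a cylindrical Wiener process on $L^2(\Lambda)$. This paper concerns the choice of a $U$-valued control $u_s(y)$ that minimizes
\begin{equation}\label{cost}
\Exp\Bigl[\int_t^T\!\!\int_\Lambda \ell(u_s)\,dy\,ds+\int_t^T\!\!\int_\Lambda h(y,X_s(y))\,\mu(dy)\,ds+\int_\Lambda\varphi(y,X_T(y))\,dy\Bigr],
\end{equation}
where $X$ solves, with Dirichlet boundary conditions,
\begin{equation}\label{spde}
dX_s=\bigl(\partial_y^2X_s+f(X_s)+\beta(y,X_s)\,u_s\bigr)\,ds+\sigma\,dW_s,\qquad X_t=x .
\end{equation}
The guiding example is the Allen--Cahn reaction term $f(x)=x-x^3$. The measure $\mu$ may have atoms, which represent the points where the state is to be regulated.

The optimal control is a function of the entire profile $X_s$, and it is found from a Hamilton--Jacobi--Bellman equation for the entire system. On a long interval this is of little use unless the action at a point can be determined from what happens nearby. We show that it can.

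The existence theory is well developed. The relaxed controls of Fleming and Nisio \cite{FN} were carried over to stochastic PDEs by Nagase and Nisio \cite{NN} and by Gatarek and Sobczyk \cite{GS}. Brze\'zniak and Serrano \cite{BS}, whose paper is our starting point, obtained optimal weak relaxed controls for dissipative equations with multiplicative noise and pointwise costs. Under stronger hypotheses, dynamic programming gives optimal feedbacks, see \cite{DZ,FT}. These results do not describe the spatial structure of the optimal control.

That structure is understood for linear equations with quadratic cost. Bamieh, Paganini and Dahleh \cite{BPD} showed that optimal feedback kernels of spatially invariant systems decay exponentially. Shin, Lin, Qu, Wierman and Anitescu \cite{SLQ} proved decay, and near-optimality of truncated feedbacks, on networks.

For nonlinear problems, the results known to us need an additional stability hypothesis. It is a uniform second-order condition in \cite{SAZ}, weak interaction or strong regularization in \cite{GGW,ZQX}, and convexity in the state for the games in \cite{CR}. Gr\"une and Sperl \cite{GrS} treat perturbations of the zero solution. Sperl, Saluzzi, Gr\"une and Kalise \cite{SSGK} take decaying sensitivity of the value function as an assumption and deduce approximations that avoid the curse of dimensionality. They verify the assumption for linear-quadratic chains and test it numerically on the Allen--Cahn equation.

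We prove that in one space dimension, in the presence of noise, no such hypothesis is needed (Theorem \ref{main}). The Hessian of the value function decays exponentially away from the diagonal, at every state and uniformly in $\Lambda$. Without noise, locality fails (Example \ref{nonoise}). In contrast with \cite{BS}, we take the noise additive and the coefficients twice differentiable, and the control enters linearly with a strongly convex cost.

The theorem is a counterpart in control theory of the absence of phase transitions in one dimension, due to van Hove \cite{vH} and Ruelle \cite{Ru}. For unconstrained controls, quadratic $\ell$ and constant $\beta$, Fleming's logarithmic transformation \cite{Fl} turns the optimal law into a Gibbs measure. A control constraint or a non-uniform actuator destroys this representation, and transfer operators are then unavailable.

We borrow from statistical mechanics the principle that a bounded interaction across a cut gives bounded relative entropy, as in \cite{BLP}. Our energy estimates are of the kind used for quadratic backward SDEs \cite{Ko}. The main new step forces two strategies to agree inside a rapidly shrinking space-time cone and then exchanges their halves. This gives decoupling without a rate. An iteration over short time intervals improves it to polynomial decay, and a Riccati inequality then gives exponential decay.

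Section 2 collects facts about the Hamiltonian, the heat equation and the Ornstein--Uhlenbeck semigroup. Section 3 states the main theorem and gives examples. The proof occupies Section 4, apart from an approximation argument in the Appendix.

\smallskip
\noindent\textbf{Notation.} The \emph{cells} are the intervals $B_j=(j-1,j]$, $j\in\mathbb Z$. A \emph{domain} is a bounded interval that is a union of cells. We write $E=L^2(\Lambda)$, with norm $\|\cdot\|$, and $\|x\|_j=\|x\|_{L^2(B_j)}$. Functions on $\Lambda$ are extended by zero. For $S\subset\R$ we put
\[
w_S(y)=e^{-\dist(y,S)},\qquad S_{\le k}=S\cap(-\infty,k],\qquad S_{>k}=S\cap(k,\infty).
\]
Numbers $K\ge1$, $\sigma>0$ and $T>0$ are fixed. Constants $C$ depend only on these three, and any further dependence is shown by a subscript. A prime on a coefficient denotes its derivative in the state variable, and the argument $y$ is usually omitted.

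\section{Preliminaries}

\subsection{Relaxed controls and the Hamiltonian}

\begin{Assumption}\label{A1}
$U\subset[-K,K]$ is a compact interval containing $0$. The function $\ell:U\to[0,\infty)$ is continuous, $\ell(0)=0$, and $\ell(u)-u^2/(2K)$ is convex.
\end{Assumption}

Fix a stochastic basis carrying $W$. A \emph{control} is a progressively measurable $U$-valued random field. A \emph{relaxed control} takes its values in the probability measures on $U$, and $u$ and $\ell(u)$ are then replaced by their averages. Passing from a relaxed control to its barycentre leaves the state unchanged. By strict convexity it lowers the cost, unless the measures are almost everywhere Dirac masses. It is therefore enough to study ordinary controls.

Let $H(z)=\min_{u\in U}\{\ell(u)+uz\}$ and let $\alpha(z)$ be the unique minimizer. By convex duality $H$ is concave, $H(0)=0$, and $H'=\alpha$ is $K$-Lipschitz. The gap $g(u,z)=\ell(u)+uz-H(z)$ satisfies
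\begin{equation}\label{gap}
g(u,z)\ge\frac1{2K}|u-\alpha(z)|^2,\qquad g(\alpha(\tilde z),z)\le\frac K2|z-\tilde z|^2 ,
\end{equation}
and we have
\begin{equation}\label{cross}
|H(z+z_1+z_2)-H(z+z_1)-H(z+z_2)+H(z)|\le K|z_1||z_2| .
\end{equation}

\subsection{Weighted estimates for the heat equation}

Let $P_s$ be the Dirichlet heat semigroup on a domain $\Lambda$. Let $\mu$ be a Borel measure with $\mu(B_j)\le K$ for all $j$. A \emph{weight of order $\lambda$} is a positive function $w$ on $\R$ whose logarithm is $\lambda$-Lipschitz. The kernel of $P_s$ is symmetric and lies below the Gaussian kernel, so
\begin{equation}\label{heat}
P_sw\le C_\lambda w,\qquad P_s(w\mu)\le C_\lambda s^{-1/2}w,\qquad 0<s\le T.
\end{equation}

\begin{lem}\label{lin}
Let $w$ be a weight of order $\lambda$. Let $\delta$ solve
\[
\partial_s\delta=\partial_y^2\delta+m\delta+\rho\quad\text{on }[t,T]\times\Lambda
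\]
with Dirichlet conditions, where $\delta_t\in E$, $\rho$ is integrable, $m$ is bounded and $m\le 2K^2$. Then
\begin{gather}
|\delta_s|\le CP_{s-t}|\delta_t|+C\int_t^sP_{s-r}|\rho_r|\,dr,\label{lin1}\\
\int_t^T\!\!\int w|\delta_s|\,d\mu\,ds+\int w|\delta_T|\,dy\le C_\lambda\int w|\delta_t|\,dy+C_\lambda\int_t^T\!\!\int w|\rho_s|\,dy\,ds .\label{lin2}
\end{gather}
If $\rho=0$, then also
\begin{equation}\label{lin3}
\sup_s\int w\delta_s^2\,dy+\int_t^T\!\!\int w\delta_s^2\,\bigl(d\mu+|m|\,dy\bigr)\,ds\le C_\lambda\int w\delta_t^2\,dy .
\end{equation}
\end{lem}

\begin{proof}
The Feynman--Kac formula gives \eqref{lin1}, and \eqref{lin2} follows from it by symmetry and \eqref{heat}. If $\rho=0$, integration by parts and the inequality $m\le4K^2-|m|$ give
\[
\frac{d}{ds}\int w\delta^2+\int w(\partial_y\delta)^2+2\int w|m|\delta^2\le C_\lambda\int w\delta^2 .
\]
Now use Gronwall's lemma and $\sup_{B_j}\delta^2\le C\int_{B_j}(\delta^2+(\partial_y\delta)^2)$.
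\end{proof}

\subsection{The Ornstein--Uhlenbeck semigroup}

Let
\[
O_s=P_{s-t}x+\sigma\int_t^sP_{s-r}\,dW_r,\qquad \Pi_{s-t}\phi(x)=\Exp\,\phi(O_s).
\]
We use the following classical facts, see \cite[Chapter 6]{DZ}. If $\phi:E\to\R$ is bounded and Lipschitz, then $\Pi_s\phi$ is smooth for $0<s\le T$, and
\begin{equation}\label{OU}
\begin{gathered}
\|D\Pi_s\phi\|\le Cs^{-1/2}\sup|\phi|,\qquad \|D^2\Pi_s\phi\|\le Cs^{-1/2}\Lip\phi,\\
\|D\Pi_s\phi\|_{L^\infty}\le Cs^{-1/4}\Lip\phi .
\end{gathered}
\end{equation}
The last bound holds because $\|P_s\|_{L^1\to L^2}\le Cs^{-1/4}$. Moreover,
\begin{equation}\label{rep}
\phi(O_s)=\Pi_{s-t}\phi(x)+\sigma\int_t^s\langle D\Pi_{s-r}\phi(O_r),dW_r\rangle .
\end{equation}
For $x=0$ the increments of $O$ have variance at most $C(|s-\tilde s|^{1/2}+|y-\tilde y|)$, uniformly in $\Lambda$. Kolmogorov's criterion then gives
\begin{equation}\label{kolm}
\Exp\sup_{[t,T]\times B_j}|O|^2\le C .
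\end{equation}

\section{Locality of optimal controls}

\begin{Assumption}\label{A2}
$\phantom{a}$
\begin{enumerate}
\item $f\in C^2(\R)$ satisfies $|f(0)|\le K$, $f'\le K$ and $|f''|\le K(1+|f'|)$.
\item The functions $\beta,h,\varphi$ are Borel in $y$ and $C^2$ in the state variable. They and their first two derivatives in the state variable are bounded by $K$.
\item $\mu$ is a Borel measure with $\mu(B_j)\le K$ for all $j$.
\end{enumerate}
\end{Assumption}

Every polynomial of odd degree with negative leading coefficient satisfies (1) for some $K$. For $x\in L^\infty(\Lambda)$ and any control, \eqref{spde} has a unique pathwise bounded mild solution, see Lemma \ref{apriori}. We denote the cost \eqref{cost} by $J_\Lambda(t,x;u)$ and put
\[
V_\Lambda(t,x)=\inf_uJ_\Lambda(t,x;u).
\]

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. There are $C,\kappa>0$, depending only on $K$, $\sigma$ and $T$, such that the following holds for every domain $\Lambda$ and every $t\in[0,T)$.
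\begin{enumerate}[\rm(i)]
\item $V_\Lambda(t,\cdot)$ does not depend on the stochastic basis and extends to a $C^1$ function on $E$, with $\|DV_\Lambda\|_{L^\infty}\le C$. For each $x\in L^\infty(\Lambda)$ there is exactly one optimal relaxed control. It is the ordinary feedback control
\[
u_s=\alpha\bigl(\beta(X_s)\,DV_\Lambda(s,X_s)\bigr).
\]
\item For all $x,\tilde x\in E$ and all $i$,
\[
\|DV_\Lambda(t,x)-DV_\Lambda(t,\tilde x)\|_i\le C\sum_je^{-\kappa|i-j|}\|x-\tilde x\|_j .
\]
\item Let $\Lambda'$ be a domain with $B_i\subset\Lambda'\subset\Lambda$, and let $R=\dist(B_i,\Lambda\setminus\Lambda')$. Then for all $x\in E$,
\[
\|DV_\Lambda(t,x)-DV_{\Lambda'}(t,x|_{\Lambda'})\|_i\le Ce^{-\kappa R}\Bigl(1+\sum_je^{-\kappa|i-j|}\|x\|_j\Bigr).
\]
\item For $R\in\mathbb N$ let $\Lambda_i=\Lambda\cap(i-1-R,i+R]$. Let $u^R$ be the feedback control that uses, on each cell $B_i$, the optimal feedback of the problem posed on $\Lambda_i$:
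\[
u^R_s=\alpha\bigl(\beta(X_s)\,DV_{\Lambda_i}(s,X_s|_{\Lambda_i})\bigr)\quad\text{on }B_i .
\]
The closed-loop equation has a unique strong solution, and for $x\in L^\infty(\Lambda)$,
\[
0\le J_\Lambda(t,x;u^R)-V_\Lambda(t,x)\le Ce^{-2\kappa R}\bigl(|\Lambda|+\|x\|^2\bigr).
\]
\end{enumerate}
\end{theorem}

Section \ref{proofs} contains the proof. We first record some consequences and two examples.

\begin{rem}
Suppose $|x|\le1$. By (iv), a radius of order $\log(1/\varepsilon)$ gives a loss of at most $\varepsilon$ per unit length, however long $\Lambda$ is. By (iii), if the data are given on $\R$, the optimal feedbacks converge on each cell, exponentially fast, as $\Lambda\uparrow\R$.

Part (ii) is the decaying sensitivity property postulated, for deterministic networks, in \cite{SSGK}. Following that paper, put
\[
\Psi_j(x)=V_\Lambda(t,x1_{(j-1,j+R]})-V_\Lambda(t,x1_{(j,j+R]}).
\]
Telescoping and (ii) give $|V_\Lambda(t,x)-V_\Lambda(t,0)-\sum_j\Psi_j(x)|\le Ce^{-\kappa R}\|x\|^2$. Our proof uses a pigeonhole argument over scales, and the constants it produces are very poor.
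\end{rem}

\begin{ex}[Allen--Cahn equation with pointwise regulation]
Let $f(x)=\nu(x-x^3)$ with any $\nu>0$, $U=[-1,1]$ and $\ell(u)=u^2$. Let $\beta$ be the indicator of an arbitrary Borel set of actuators. Take a point $\zeta_j$ in each cell, target values $\bar x_j$, and any $\phi\in C_b^2(\R)$. Theorem \ref{main} applies to the running cost $\sum_j\phi(X_s(\zeta_j)-\bar x_j)$ for all $\sigma,T>0$.
\end{ex}

\begin{ex}[The noise cannot be removed]\label{nonoise}
Let $\sigma=0$, $[t,T]=[0,1]$, $\Lambda=(0,L]$, $f=h=0$, $\beta=1$, $U=[-1,1]$ and $\ell(u)=u^2/2$. Let $\varphi(x)=-Mx^2$ for $|x|\le2$, and start from $x=\varepsilon1_{B_1}$ with $0<\varepsilon\le1$. Optimal controls exist by weak compactness. They are nonnegative, since otherwise $|u|$ would be strictly better than $u$.

Suppose that an optimal control has mean at most $1/2$ on $[0,1]\times B_j$, where $1<j<L$. Raising it to $1$ there costs at most $1/2$. It adds to $X_1\ge0$ a nonnegative function whose integral over $B_{j-1}\cup B_j\cup B_{j+1}$ exceeds an absolute positive constant. This contradicts optimality once $M$ exceeds an absolute constant.

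So the mean exceeds $1/2$ on every interior cell. By symmetry it is below $-1/2$ on every interior cell when $x=-\varepsilon1_{B_1}$. An arbitrarily small change in the first cell thus reverses the optimal control at any distance. For $\sigma>0$, Theorem \ref{main}(ii) and Gronwall's lemma bound the change on $B_j$ by $C\varepsilon e^{-\kappa j/2}$.
\end{ex}

\section{Proof of the main Theorem}\label{proofs}

We begin with a bound on the state that uses only the one-sided condition on $f'$.

\begin{lem}\label{apriori}
For each $t$ there is a bounded random function $\chi$ on $\Lambda$, with $\Exp\chi(y)^2\le C$ for all $y$, such that every bounded solution of \eqref{spde} satisfies
\begin{equation}\label{state}
|X_s|\le CP_{s-t}|x|+\chi .
\end{equation}
The function $\chi$ does not depend on $x$, $u$ or $f$.
\end{lem}

\begin{proof}
By \eqref{lin1} it suffices to take $x=0$. Then $\delta=X-O$ solves
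\[
\partial_s\delta=\partial_y^2\delta+m(\delta+O)+\rho,\qquad m\le K,\quad|\rho|\le C .
\]
Fix $y_0$ and let $M=1+\sup_{s,y}|O_s(y)|/\cosh(y-y_0)$. By \eqref{kolm}, $\Exp M^2\le C$. The function $\psi=Me^{C's}\cosh(y-y_0)$ satisfies $0\le\psi\pm O\le2\psi$. Hence, for large $C'$, $\psi$ is a supersolution and $-\psi$ is a subsolution. It follows that $|X_s(y_0)|\le CM$.
\end{proof}

Existence and uniqueness for \eqref{spde} follow by truncating $f$.

Call the data \emph{regular} if $f,f',f''$ are bounded and $\mu$ has a bounded density. From now until Step 7 the data are regular, so that all $x\in E$ are allowed. The constants $C$ never depend on these additional bounds.

Fix $\Lambda$. For an interval $S\subset\Lambda$ put
\[
\Xi^S(X)=\int_t^T\!\!\int_Sh(X_s)\,d\mu\,ds+\int_S\varphi(X_T)\,dy .
\]
\emph{Problem $S$} has the state equation \eqref{spde} on all of $\Lambda$ and the cost
\[
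J^S(u)=\Exp\Bigl[\int_t^T\!\!\int_\Lambda\ell(u_s)\,dy\,ds+\Xi^S(X)\Bigr].
\]
Its value is $V^S$. We write $V^{ab}=V^{(a,b]}$ and $V=V^\Lambda$, and note that $V^\emptyset=0$. Along a path $X$ we write $Z^S_s=DV^S(s,X_s)$ and $Z=Z^\Lambda$. For a linear combination $\Phi$ of value functions we write $Z^\Phi_s=D\Phi(s,X_s)$.

The difference of two states driven by the same noise solves an equation as in Lemma \ref{lin}, with $|\rho|\le K|u-\tilde u|$. Therefore
\begin{equation}\label{lip}
|\Xi^S(X)-\Xi^S(\tilde X)|\le C_\lambda\int w_S^\lambda|x-\tilde x|\,dy+C_\lambda\int_t^T\!\!\int w_S^\lambda|u_s-\tilde u_s|\,dy\,ds .
\end{equation}

The next lemma is a standard verification argument, cf. \cite{DZ,FT}.

\begin{lem}\label{verif}
For $t<T$ the function $V^S(t,\cdot)$ is $C^2$ on $E$, and its first two derivatives are bounded on $[0,T)\times E$. For every control, with $\beta=\beta(X_s)$,
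\begin{equation}\label{ito}
\begin{split}
dV^S(s,X_s)=&-\Bigl[\int_Sh(X_s)\,d\mu+\int\bigl(H(\beta Z^S)-u\beta Z^S\bigr)dy\Bigr]ds\\
&+\sigma\langle Z^S,dW\rangle ,
\end{split}
\end{equation}
and consequently
\begin{equation}\label{regret}
J^S(u)-V^S(t,x)=\Exp\int_t^T\!\!\int g(u,\beta Z^S)\,dy\,ds .
\end{equation}
The feedback $u=\alpha(\beta Z^S)$ is optimal, and for every $\lambda\ge1$,
\begin{equation}\label{grad}
|DV^S(t,x)|\le C_\lambda w_S^\lambda\quad\text{a.e. on }\Lambda .
\end{equation}
\end{lem}

\begin{proof}
Put $\Phi(x)=\int_S\varphi(x)\,dy$ and
\[
\Psi(x,p)=\int_Sh(x)\,d\mu+\int\bigl(f(x)p+H(\beta(x)p)\bigr)dy .
\]
The gradient $D\Phi$ is Lipschitz on $E$ and bounded in $L^\infty$, and the same holds for $D\Pi_s\Phi$, uniformly in $s$. The function $\Psi$ is Lipschitz in $p$, and it is Lipschitz in $x$ for bounded $p$. Consider
\[
v(t)=\Pi_{T-t}\Phi+\int_t^T\Pi_{s-t}\Psi(\cdot,Dv(s))\,ds .
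\]
By the first bound in \eqref{OU}, the Picard iterates and their gradients converge uniformly. By the second, the Lipschitz constants $L_n(t)$ of these gradients satisfy
\[
L_{n+1}(t)\le c+c\int_t^T(s-t)^{-1/2}L_n(s)\,ds
\]
for some finite $c$, so they are uniformly bounded. Hence $\Psi(\cdot,Dv(s))$ is Lipschitz, uniformly in $s$. Using \eqref{OU} again, $v(t)$ is $C^2$ with bounded derivatives, and $Dv$ is bounded in $L^\infty$.

Formula \eqref{rep} and the stochastic Fubini theorem give
\[
dv(s,O_s)=-\Psi(O_s,Dv)\,ds+\sigma\langle Dv,dW\rangle .
\]
By Girsanov's theorem, any controlled state is an Ornstein--Uhlenbeck process under an equivalent measure. This yields \eqref{ito} and \eqref{regret} with $v$ in place of $V^S$. The feedback $\alpha(\beta(x)Dv(s,x))$ is Lipschitz on $E$. It therefore defines a control, for which the gap vanishes, and so $v=V^S$. Finally, \eqref{grad} follows from \eqref{lip} with $u=\tilde u$.
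\end{proof}

We write $\pi^S_{t,x}$ for the law of the optimal state of problem $S$, and $\Exp^S_{t,x}$ for the corresponding expectation.

Let $Y_sv$ be the derivative of $X_s$ with respect to $x$ in the direction $v$, with the control frozen. It solves the equation of Lemma \ref{lin} with $m=f'(X)+\beta'(X)u$ and $\rho=0$. If $v$ is a unit vector in $L^2(B_i)$, then \eqref{lin3} gives
\begin{equation}\label{jac}
\|Y_sv\|_j\le Ce^{-|i-j|}.
\end{equation}
Put $\Gamma^S_s=D^2V^S(s,X_s)$. The derivative of $\beta(X_s)Z^S_s$ in the direction $v$ is
\[
N^S_sv=\beta(X_s)\,\Gamma^S_sY_sv+\beta'(X_s)\,Z^S_s\,Y_sv .
\]
Again we omit the superscript when $S=\Lambda$.

\begin{lem}\label{hess}
For every control and every $v\in E$,
\begin{equation}\label{dito}
\begin{split}
d\langle Z^S,Yv\rangle=&-\Bigl[\int_Sh'(X)\,Yv\,d\mu+\bigl\langle\alpha(\beta Z^S)-u,N^Sv\bigr\rangle\Bigr]ds\\
&+\sigma\langle\Gamma^SYv,dW\rangle .
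\end{split}
\end{equation}
If $v\in L^2(B_i)$ and $\tilde v\in L^2(B_j)$ are unit vectors, then
\begin{gather}
\Exp^S_{t,x}\int_t^T\|N^Sv\|^2ds\le Cw_S(i)^2,\label{row}\\
|\langle D^2V^S(t,x)v,\tilde v\rangle|\le Cw_S(j)e^{-|i-j|}+K\,\Exp^S_{t,x}\int_t^T\!\!\int|N^Sv|\,|N^S\tilde v|\,dy\,ds .\label{ricc}
\end{gather}
In particular,
\begin{equation}\label{entry}
|\langle D^2V^S(t,x)v,\tilde v\rangle|\le C\min\{w_S(i),w_S(j)\}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating the integrated form of \eqref{ito} in $x$ gives \eqref{dito}. This is justified by dominated convergence, since the difference quotients of $X$, $Z^S$ and $\beta Z^S$ are bounded and converge in $E$.

Now let $u$ be optimal for problem $S$ at $(t,x)$. Then \eqref{dito} reads
\[
\partial_v\Xi^S=\langle DV^S(t,x),v\rangle+\sigma\int_t^T\langle\Gamma^SYv,dW\rangle .
\]
By \eqref{lip}, $|\partial_v\Xi^S|\le Cw_S(i)$. By \eqref{grad} and \eqref{lin3}, $\|Z^SYv\|\le Cw_S(i)$. The It\^o isometry now gives \eqref{row}.

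For \eqref{ricc} we may assume, by density, that $v$ and $\tilde v$ are bounded. Keep the same $u$, and mark with $\varepsilon$ the quantities started from $x+\varepsilon\tilde v$. Taking expectations in \eqref{dito},
\begin{multline*}
\langle DV^S(t,x+\varepsilon\tilde v)-DV^S(t,x),v\rangle=\Exp\bigl[\partial_v\Xi^{S,\varepsilon}-\partial_v\Xi^S\bigr]\\
+\Exp\int_t^T\bigl\langle\alpha(\beta^\varepsilon Z^{S,\varepsilon})-\alpha(\beta Z^S),N^{S,\varepsilon}v\bigr\rangle\,ds .
\end{multline*}
Divide by $\varepsilon$ and let $\varepsilon\to0$. Since $\alpha$ is $K$-Lipschitz, the second term is bounded in the limit by the last term of \eqref{ricc}.

The first term tends to $\Exp\,\partial_{\tilde v}\partial_v\Xi^S$. The second variation of $X$ solves the linearized equation with zero initial value and source $(f''+\beta''u)\,Yv\,Y\tilde v$. Here $|f''+\beta''u|\le C(1+|m|)$. So \eqref{lin2} bounds $|\partial_{\tilde v}\partial_v\Xi^S|$ by
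\[
C\int_t^T\!\!\int w_S|Yv||Y\tilde v|\,\bigl(d\mu+(1+|m|)\,dy\bigr)\,ds+C\int w_S|Y_Tv||Y_T\tilde v|\,dy .
\]
We have $w_S(y)\le w_S(j)e^{-|i-j|}e^{|y-i|}e^{2|y-j|}$. By Cauchy--Schwarz and \eqref{lin3}, the last display is at most $Cw_S(j)e^{-|i-j|}$. This proves \eqref{ricc}. The bound \eqref{entry} follows from \eqref{row}, \eqref{ricc} and symmetry.
\end{proof}

If a function on $\R$ is bounded by $\eta$ and its second derivative by $C$, then its first derivative is bounded by $C\sqrt\eta$. We refer to this as \emph{interpolation}. For regular data, $V^S$ depends continuously on the endpoints of $S$ in the supremum norm. By interpolation, so does $DV^S$.

The next lemma says that cutting a problem changes its value by a bounded amount and its gradient by a bounded energy. It relies on the dimension being one and on $\sigma>0$.

\begin{lem}\label{area}
Let an interval $S$ be the disjoint union of intervals $S_1,S_2,S_3$, possibly empty, and let $A=V^S-V^{S_1}-V^{S_2}-V^{S_3}$. Then $|A|\le C$. Moreover, for every interval $S'\subset S$,
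\begin{equation}\label{energy}
\Exp^S_{t,x}\int_t^T\|Z^{S'}-1_{S'}Z^S\|^2\,ds\le C .
\end{equation}
\end{lem}

\begin{proof}
We have $A(T,\cdot)=0$. By \eqref{ito}, along any controlled state,
\[
dA=-(q_1+q_2)\,ds+\sigma\langle Z^A,dW\rangle,
\]
where
\begin{align*}
q_1&=\int\bigl(H(\beta Z^S)-H(\beta Z^S-\beta Z^A)-u\beta Z^A\bigr)\,dy,\\
q_2&=\int\Bigl(H\Bigl(\sum_k\beta Z^{S_k}\Bigr)-\sum_kH(\beta Z^{S_k})\Bigr)dy .
\end{align*}
By \eqref{cross} and \eqref{grad}, $|q_2|\le C\sum_{k<l}\int w_{S_k}w_{S_l}\,dy\le C$. The Lipschitz feedback $u=\int_0^1\alpha(\beta Z^S-\theta\beta Z^A)\,d\theta$ makes $q_1$ vanish. Taking expectations gives $|A|\le C$.

Under the optimal control of problem $S$, concavity of $H$ gives $q_1\ge0$. Hence $\Exp^S_{t,x}\int_t^T|q_1|\,ds\le C$, and It\^o's formula for $A^2$ yields
\[
\sigma^2\,\Exp^S_{t,x}\int_t^T\|Z^A\|^2\,ds\le C .
\]
Finally, take $S_2=S'$. Then
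\[
Z^{S'}-1_{S'}Z^S=-1_{S'}Z^A-1_{S'}(Z^{S_1}+Z^{S_3})+1_{\Lambda\setminus S'}Z^{S'},
\]
and the last two terms have norm at most $C$ by \eqref{grad}.
\end{proof}

An event that is rare for the optimal state is also rare for any state whose excess cost is bounded.

\begin{lem}\label{entropy}
Let $X$ be the state of a control $u$, and let $\mathcal A$ be a Borel set of paths. Then
\[
\Prob(X\in\mathcal A)\,\log\frac1{\pi^S_{t,x}(\mathcal A)}\le\log2+C\bigl(J^S(u)-V^S(t,x)\bigr).
\]
\end{lem}

\begin{proof}
Girsanov's theorem gives a measure $\mathbb Q$ under which $X$ solves the optimal closed-loop equation of problem $S$. The relative entropy of $\Prob$ with respect to $\mathbb Q$ equals
\[
\frac1{2\sigma^2}\Exp\int_t^T\|\beta\,(u-\alpha(\beta Z^S))\|^2\,ds .
\]
By \eqref{gap} and \eqref{regret}, this is at most $C(J^S(u)-V^S(t,x))$. Relative entropy decreases when both measures are restricted to the $\sigma$-algebra generated by $\{X\in\mathcal A\}$, which gives the claim.
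\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\Lambda=(0,L]$. For real numbers $0\le a\le b\le c\le d\le L$ define the \emph{interaction}
\[
I=I(a,b,c,d)=V^{ad}-V^{ac}-V^{bd}+V^{bc},
\]
and call $c-b$ its \emph{overlap}. Let $\omega(R)$ be the supremum of $|I(t,x)|$ over all regular data, all domains, all $(t,x)$ and all interactions of overlap at least $R$. By Lemma \ref{area}, $\omega(0)\le C$.

\medskip
\noindent\textsc{Step 1.} \emph{We have $\omega(R)\to0$ as $R\to\infty$.}

Fix $\varepsilon\in(0,1)$, $(t,x)$ and $I$. Let $r_0\ge2T+3$ and $n\in\mathbb N$; both will be chosen later in terms of $\varepsilon$. Put $r_{j+1}=r_j^6$ and assume that $c-b\ge4r_n$.

\emph{Choice of a cone.} For $z$ in the middle half of $(b,c)$ and $r\in\{r_0,\dots,r_{n-1}\}$, put
\[
y_\pm(s)=z\pm\bigl(r+r^5(T-s)\bigr),\quad Q_s=(y_-(s),y_+(s)),\quad k_\pm(s)=y_\pm(s)\pm r .
\]
The points $k_\pm(s)$ lie in $(b,c)$, and their distances from the points of $Q_s$ lie in $(r,r^6)$. For each of the four intervals $S$ occurring in $I$, define the path functional
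\[
F^S(X)=\int_t^T\!\!\int_{Q_s}\Bigl(\bigl|Z^S-Z^{S_{\le k_+(s)}}\bigr|^2+\bigl|Z^S-Z^{S_{>k_-(s)}}\bigr|^2\Bigr)dy\,ds .
\]
If $z$ is uniformly distributed, then for each $s$ the points $k_\pm(s)$ have density at most $2/(c-b)$. So the average over $z$ of $\Exp^S_{t,x}F^S$ is at most twice the average over $k\in(b,c)$ of
\[
\Exp^S_{t,x}\int_t^T\!\!\int_{r<|y-k|<r^6}\Bigl(1_{S_{\le k}}|Z^S-Z^{S_{\le k}}|^2+1_{S_{>k}}|Z^S-Z^{S_{>k}}|^2\Bigr)dy\,ds .
\]
For the $n$ values of $r$, the regions of integration are disjoint. By \eqref{energy}, the sum over $r$ is therefore at most $C$. Hence we can fix $r$ and $z$ such that
\begin{equation}\label{good}
\Exp^S_{t,x}F^S\le C/n\quad\text{for all four intervals }S .
\end{equation}

\emph{Two strategies that agree in the cone.} Let $(S_1,S_2)$ be either $((a,d],(b,c])$ or $((a,c],(b,d])$, and put
\[
S_3=(S_1)_{\le z}\cup(S_2)_{>z},\qquad S_4=(S_2)_{\le z}\cup(S_1)_{>z}.
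\]
The number $\Delta=(V^{S_3}+V^{S_4}-V^{S_1}-V^{S_2})(t,x)$ equals $-I(t,x)$ in the first case and $I(t,x)$ in the second. It suffices to prove $\Delta\le C\varepsilon$.

We construct four controls $u^k$, with states $X^k$ started from $(t,x)$ and driven by the same noise. Put
\[
p^k_s=\beta(X^k_s)\,DV^{S_k}(s,X^k_s),\qquad \mathcal E_k=J^{S_k}(u^k)-V^{S_k}(t,x)\ge0 .
\]
Let $u^1=\alpha(p^1)$ be optimal for problem $S_1$. Let
\[
u^2_s(y)=\begin{cases}u^1_s(y)&\text{if }s\le\tau\text{ and }y\in Q_s,\\ \alpha(p^2_s(y))&\text{otherwise,}\end{cases}
\]
where
\[
\tau=T\wedge\inf\Bigl\{s:\int_t^s\!\!\int_{Q_\theta}|p^1_\theta-p^2_\theta|^2\,dy\,d\theta\ge\varepsilon\Bigr\}.
\]
To construct $u^2$, solve the Lipschitz closed-loop equation without stopping, read off $\tau$, and continue from $\tau$ with the optimal feedback of problem $S_2$. By \eqref{regret} and \eqref{gap}, $\mathcal E_1=0$ and $\mathcal E_2\le K\varepsilon/2$.

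\emph{Exchanging halves.} Put
\[
u^3=u^11_{y\le z}+u^21_{y>z},\qquad u^4=u^21_{y\le z}+u^11_{y>z}.
\]
Then $\ell(u^3)+\ell(u^4)=\ell(u^1)+\ell(u^2)$ pointwise. Split each state cost at $z$. By \eqref{lip}, the left part of $\Xi^{S_3}(X^3)$ differs from the left part of $\Xi^{S_1}(X^1)$ by at most
\[
C\int_t^T\!\!\int e^{-|y-z|}|u^1-u^2|\,dy\,ds\le C\bigl(e^{-r}+1_{\tau<T}\bigr).
\]
The other three parts are matched in the same way. Hence
\begin{equation}\label{swap}
\Delta+\mathcal E_3+\mathcal E_4\le C\bigl(\varepsilon+e^{-r}+\Prob(\tau<T)\bigr).
\end{equation}
Since $|\Delta|\le C$, this already shows that $\mathcal E_3\le C$.

\emph{Stopping is unlikely.} Let $s\le\tau$. At each time $\theta\le s$, the controls $u^3$ and $u^1$ agree to the left of $y_+(\theta)$. By \eqref{lin1} and \eqref{heat}, with $y_+=y_+(s)$,
\[
|X^3_s-X^1_s|(y)\le C\int_0^\infty e^{-(y_++r^5\theta-y)^+}d\theta\le\frac{C}{r^5}\bigl(1+(y-y_+)^+\bigr)e^{-(y_+-y)^+}.
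\]
Let $S'=(S_1)_{\le k_+(s)}=(S_3)_{\le k_+(s)}$. The last bound gives
\[
\sum_jw_{S'}(j)\,\|X^3_s-X^1_s\|_j\le Cr^{-3}.
\]
The set $Q_s$ meets at most $Cr^5$ cells, so \eqref{entry} yields
\[
\int_{Q_s}\bigl|DV^{S'}(s,X^1_s)-DV^{S'}(s,X^3_s)\bigr|^2dy\le Cr^5r^{-6}=C/r .
\]
By symmetry, the same bound holds for $X^2$, $X^3$ and $S''=(S_2)_{>k_-(s)}=(S_3)_{>k_-(s)}$. The pointwise bounds also give $\int_{Q_s}|X^1_s-X^2_s|^2\,dy\le C/r$.

Now compare on $Q_s$ the consecutive members of the list
\begin{gather*}
DV^{S_1}(X^1),\quad DV^{S'}(X^1),\quad DV^{S'}(X^3),\quad DV^{S_3}(X^3),\\
DV^{S''}(X^3),\quad DV^{S''}(X^2),\quad DV^{S_2}(X^2).
\end{gather*}
Two of the six differences have just been estimated. The other four occur in the functionals $F^{S_k}(X^k)$. Therefore, on $\{\tau<T\}$,
\[
\varepsilon\le C_1\bigl(F^{S_1}(X^1)+F^{S_2}(X^2)+F^{S_3}(X^3)+1/r\bigr)
\]
for a constant $C_1=C$. Choose $r_0$ so that $C_1/r_0\le\varepsilon/2$ and $e^{-r_0}\le\varepsilon$. Then $\tau<T$ forces $F^{S_k}(X^k)\ge\varepsilon/(6C_1)$ for some $k\le3$.

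By \eqref{good}, the set of paths $\{F^{S_k}\ge\varepsilon/(6C_1)\}$ has $\pi^{S_k}_{t,x}$-probability at most $C/(n\varepsilon)$. Since $\mathcal E_1,\mathcal E_2,\mathcal E_3\le C$, Lemma \ref{entropy} gives $\Prob(\tau<T)\le\varepsilon$ for a sufficiently large $n$ depending only on $\varepsilon,K,\sigma,T$. By \eqref{swap}, $\omega(4r_n)\le C\varepsilon$.

\medskip
\noindent\textsc{Step 2.} \emph{The energy of a cut is small on short time intervals.}

In Steps 2--4, $X$ is the optimal state of the full problem $\Lambda$. For an $E$-valued function $\zeta$ of $(s,X_s)$ and a time interval $\T=[t_0,t_1]$, put
\[
[\zeta]_\T^2=\sup_{t\in\T,\ x\in E}\Exp^\Lambda_{t,x}\int_t^{t_1}\|\zeta_s\|^2\,ds .
\]
Let $G^S=Z^S-1_SZ$. We have $Z^I=G^{ad}-G^{ac}-G^{bd}+G^{bc}$. So \eqref{energy} gives
\begin{equation}\label{bmo}
[G^S]_{[0,T]}\le C,\qquad [Z^I]_{[0,T]}\le C .
\end{equation}

By \eqref{ito}, $dI=-\mathcal R\,ds+\sigma\langle Z^I,dW\rangle$, where
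\[
\mathcal R=\int\bigl(H(\beta Z^{ad})-H(\beta Z^{ac})-H(\beta Z^{bd})+H(\beta Z^{bc})-\alpha(\beta Z)\beta Z^I\bigr)\,dy .
\]
Put $Z^-=Z^{ac}-Z^{bc}$ and $Z^+=Z^{bd}-Z^{bc}$, so that $Z^{ad}-Z^I=Z^{bc}+Z^-+Z^+$. Add and subtract $H(\beta Z^{ad}-\beta Z^I)$, and use \eqref{cross} and the Lipschitz continuity of $\alpha$. This gives
\[
|\mathcal R|\le C\int\Bigl(\bigl(|Z^{ad}-Z|+|Z^I|\bigr)|Z^I|+|Z^-||Z^+|\Bigr)dy .
\]
For real $n\ge1$ let
\[
\mathcal G_n=|G^{ad}|+|G^{ac}|+|G^{bd}|+|G^{bc}|+1_{\{\dist(\cdot,\{a,b,c,d\})\le n\}} .
\]
Then $|Z^I|\le\mathcal G_n$. Since $|Z|\le C$, we also have
\begin{gather*}
|Z^{ad}-Z|\le C\mathcal G_n+C1_{y\notin[a-n,d+n]},\\
|Z^+|\le C\mathcal G_n+C1_{y>c+n},\qquad|Z^-|\le C\mathcal G_n+C1_{y<b-n}.
\end{gather*}
We use the bound on $Z^+$ to the right of $y_0=(b+c)/2$ and the bound on $Z^-$ to the left of it. The three indicator terms are multiplied by $|Z^I|$, $|Z^-|$ and $|Z^+|$ respectively. By \eqref{grad} they contribute at most $C_\lambda e^{-\lambda n}$.

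Suppose that $c-b\ge R$, and put $b'=b+R/4$ and $c'=c-R/4$. The interactions $I_1=I(a,b,b',c)$ and $I_2=I(b,c',c,d)$ have overlap $R/4$, and
\[
Z^-=Z^{I_1}+(Z^{ab'}-Z^{bb'}),\qquad Z^+=Z^{I_2}+(Z^{c'd}-Z^{c'c}).
\]
By \eqref{grad}, the two brackets have $L^2$ norm at most $Ce^{-R/4}$ on $\{y>y_0\}$ and on $\{y\le y_0\}$ respectively. Altogether,
\begin{equation}\label{drift}
|\mathcal R|\le C\|\mathcal G_n\|\bigl(\|Z^I\|+\|Z^{I_1}\|+\|Z^{I_2}\|+e^{-R/4}\bigr)+C_\lambda e^{-\lambda n}
\end{equation}
for all $n,\lambda\ge1$. The first constant does not depend on $\lambda$.

Taking $n=\lambda=1$ and using \eqref{bmo}, we get $\Exp^\Lambda_{t,x}\int_t^T|\mathcal R|\,ds\le C$. Since $I(T,\cdot)=0$, It\^o's formula for $I^2$ gives
\begin{equation}\label{small}
[Z^I]^2_{[0,T]}\le C\omega(R).
\end{equation}

Next let $S=(a,b]$ be any interval and let $l\ge1$. On the set of $y\in S$ with $\dist(y,\Lambda\setminus S)\ge2l$, if it is nonempty, we have
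\begin{equation}\label{decomp}
Z-Z^S=Z^{I(0,a,a+l,L)}+Z^{I(a,b-l,b,L)}+\zeta,\qquad\|\zeta\|\le Ce^{-l}.
\end{equation}
Here $\zeta$ is the restriction to that set of $(Z^{0,a+l}-Z^{a,a+l})+(Z^{b-l,L}-Z^{b-l,b})$. The first interaction and the first bracket are omitted if $a=0$, and the second ones are omitted if $b=L$. On the rest of $\Lambda$, \eqref{grad} bounds the integral of $|G^S|^2$ by $Cl$. With \eqref{small} we conclude that, for $n\ge l$,
\begin{equation}\label{short}
[\mathcal G_n]_\T^2\le C\bigl(\omega(l)+e^{-l}+n|\T|\bigr).
\end{equation}

\medskip
\noindent\textsc{Step 3.} \emph{We have $\omega(R)\le C_pR^{-p}$ for every $p\ge1$.}

Let $\delta\in(0,1)$, to be fixed below. By Step 1 there is $l\ge1$ with $\omega(l)+e^{-l}\le\delta^2$. Let $n\ge l$. Divide $[0,T]$ into $k_*=\lceil Tn/\delta^2\rceil$ equal closed intervals $\T_1,\T_2,\dots$, numbered from right to left. By \eqref{short}, $[\mathcal G_n]_{\T_k}\le C\delta$. Put $M_0=0$ and
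\[
M_k(R)=\sup\Bigl\{\sup_{\T_k\times E}|I|+[Z^I]_{\T_k}:\ I\text{ has overlap at least }R\Bigr\}.
\]
These functions are bounded and nonincreasing in $R$.

Let $I$ have overlap at least $R$, write $\T_k=[t_0,t_1]$, and put
\[
\varrho=\sup_{t\in\T_k,\,x\in E}\Exp^\Lambda_{t,x}\int_t^{t_1}|\mathcal R|\,ds .
\]
Since $|I(t_1,\cdot)|\le M_{k-1}(R)$, we have $|I|\le M_{k-1}(R)+\varrho$ on $\T_k\times E$. It\^o's formula for $I^2$ then gives $\sigma^2[Z^I]^2_{\T_k}\le2(M_{k-1}(R)+\varrho)^2$. Estimating $\varrho$ by \eqref{drift} and Cauchy--Schwarz, we obtain
\[
M_k(R)\le C_0M_{k-1}(R)+C_0\,\delta\,M_k(R/4)+C_0e^{-R/4}+C_\lambda e^{-\lambda n},
\]
where $C_0\ge1$ depends only on $K,\sigma,T$.

Fix $\delta=4^{-p}/(2C_0)$. Given $R_*>1$, put $m_k=\sup_{0\le R\le R_*}R^pM_k(R)$. The term containing $\delta$ contributes at most $m_k/2$, so
\[
m_k\le2C_0m_{k-1}+C_p+C_\lambda R_*^pe^{-\lambda n}.
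\]
Now choose
\[
n=\eta\log R_*,\qquad\eta=\frac{\delta^2}{T\log(2C_0)},\qquad\lambda=\max\{1,p/\eta\}.
\]
For $R_*$ large enough we have $n\ge l$. Moreover $R_*^pe^{-\lambda n}\le1$ and $(2C_0)^{k_*}\le2C_0R_*$. Hence $m_k\le C_pR_*$ for all $k\le k_*$, and so $\omega(R_*)\le C_pR_*^{1-p}$. As $p$ is arbitrary and $\omega$ is bounded, the claim follows.

\medskip
\noindent\textsc{Step 4.} \emph{For unit vectors $v\in L^2(B_i)$ and $\tilde v\in L^2(B_j)$,}
\begin{equation}\label{summ}
|\langle D^2V(t,x)v,\tilde v\rangle|\le C(1+|i-j|)^{-2}.
\end{equation}

By \eqref{entry} and interpolation, an interaction of overlap $R$ satisfies $\|DI\|_k\le C\omega(R)^{1/2}$ on every cell $B_k$. Let $R\ge1$ and $S=\Lambda\cap(i-4R,i+4R]$. By \eqref{decomp} with $l=R$ and Step 3, $\|Z-Z^S\|_k\le CR^{-5}$ whenever $|k-i|\le R$. Together with \eqref{jac} and \eqref{grad}, this shows that
\[
\xi_s=\langle Z_s-Z^S_s,Y_sv\rangle\quad\text{satisfies}\quad|\xi_s|\le CR^{-5}.
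\]
By \eqref{entry}, \eqref{jac} and \eqref{grad},
\[
\|\Gamma^SYv\|_k+\|N^Sv\|_k\le Cw_S(k).
\]
Hence, by \eqref{dito} and \eqref{lin2}, the drift of $\xi$ has total variation at most $CR$. It\^o's formula for $\xi^2$ gives
\[
\Exp^\Lambda_{t,x}\int_t^T\|(\Gamma-\Gamma^S)Yv\|^2\,ds\le CR^{-4}.
\]
On $\{|y-i|\ge5R\}$, both $\Gamma^SYv$ and $Yv$ have norm at most $Ce^{-R}$. Therefore
\[
\Exp^\Lambda_{t,x}\int_t^T\!\!\int_{|y-i|\ge5R}|Nv|^2\,dy\,ds\le CR^{-4}.
\]
If $|i-j|\ge10$, take $R=|i-j|/10$. Every $y$ is then at distance at least $5R$ from $i$ or from $j$. So \eqref{ricc}, \eqref{row} and Cauchy--Schwarz give \eqref{summ}. For $|i-j|<10$ it follows from \eqref{entry}.

\medskip
\noindent\textsc{Step 5.} \emph{Proof of} (ii).

For $k\in\mathbb Z$ let
\[
\gamma_t(k)=1_{k=0}+\sup\bigl\{\|1_{B_i}D^2V(t,x)1_{B_j}\|:\ x\in E,\ |i-j|=|k|\bigr\}.
\]
This sequence is even, is bounded uniformly in $t$, and vanishes for $|k|>L$. Let $\phi(k)=Ce^{-|k|}$ with $C$ large. By \eqref{jac}, a unit vector $v\in L^2(B_i)$ satisfies
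\begin{equation}\label{Nconv}
\|N_sv\|_j\le(\gamma_s*\phi)(j-i)
\end{equation}
under any control. So \eqref{ricc} implies
\[
\gamma_t\le\phi+K\int_t^T\phi*\gamma_s*\gamma_s*\phi\,ds .
\]

For a nonnegative sequence $\psi$ and $0\le\kappa\le1/2$, write $|\psi|_\kappa=\sum_k\psi(k)e^{\kappa|k|}$. This quantity is submultiplicative under convolution, and multiplicative when $\kappa=0$. Multiply the last inequality by $e^{\kappa|k|}-1\ge0$ and sum over $k$. For $\eta_t=|\gamma_t|_\kappa-|\gamma_t|_0$ we get
\[
\eta_t\le|\phi|_\kappa-|\phi|_0+K\int_t^T\bigl(|\phi|_\kappa^2|\gamma_s|_\kappa^2-|\phi|_0^2|\gamma_s|_0^2\bigr)\,ds .
\]
We have $|\phi|_\kappa-|\phi|_0\le C\kappa$, and $|\gamma_s|_0\le C$ by \eqref{summ}. Hence
\[
\eta_t\le C\kappa+C\int_t^T(\eta_s+\eta_s^2)\,ds .
\]
The right-hand side is continuous in $t$. As long as it stays below $1$, Gronwall's lemma bounds it by $C\kappa e^{2CT}$. Fix $\kappa>0$ so small that this number is less than $1$. Then $\eta_t\le1$ for all $t$, and so $\gamma_t(k)\le Ce^{-\kappa|k|}$. Integrating $D^2V$ along the segment from $\tilde x$ to $x$ gives (ii).

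\medskip
\noindent\textsc{Step 6.} \emph{Proof of} (iii).

We first compare the full problem with problem $S$. Put
\[
\Delta_i(t)=\sup_x\|DV(t,x)-DV^S(t,x)\|_i,\qquad d_i=\dist(B_i,\Lambda\setminus S).
\]
Apply \eqref{dito} to both problems, under the optimal control of problem $S$:
\begin{multline*}
\langle DV(t,x)-DV^S(t,x),v\rangle=\Exp\bigl[\partial_v\Xi^\Lambda-\partial_v\Xi^S\bigr]\\
+\Exp\int_t^T\bigl\langle\alpha(\beta Z)-\alpha(\beta Z^S),Nv\bigr\rangle\,ds .
\end{multline*}
By \eqref{lin2}, \eqref{Nconv} and Step 5,
\[
\Delta_i(t)\le Ce^{-d_i}+C\int_t^T\sum_je^{-\kappa|i-j|}\Delta_j(s)\,ds .
\]
Gronwall's lemma for $\sup_ie^{\kappa d_i/2}\Delta_i$ gives
\begin{equation}\label{costloc}
\Delta_i(t)\le Ce^{-\kappa d_i/2}.
\end{equation}

Now let $\Lambda'$, $i$ and $R$ be as in (iii). By \eqref{grad} we may assume $4\le R<\infty$. Let $S$ be the union of the cells $B_j\subset\Lambda$ with $|j-i|\le R/2$. Then $S\subset\Lambda'$ and $\dist(S,\Lambda\setminus\Lambda')\ge R/2$. Write
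\[
\langle x\rangle=1+\sum_je^{-\kappa|i-j|/2}\|x\|_j .
\]
Apply (ii) and \eqref{costloc} on each of the two domains. At the price of an error $Ce^{-\kappa R/4}\langle x\rangle$, we may replace $x$ by $1_Sx$, and $V_\Lambda,V_{\Lambda'}$ by the values $V^S_\Lambda,V^S_{\Lambda'}$ of problem $S$ on these domains.

So let $x$ be supported in $S$; by density we may take it bounded. Let $X$ and $\tilde X$ be the states on $\Lambda$ and $\Lambda'$ with the same noise and control. On $\Lambda'$ their difference solves a homogeneous linear equation with potential at most $2K^2$ and zero initial value. Its boundary values are those of $X$ at the endpoints $k$ of $\Lambda'$ that are interior to $\Lambda$, and zero at any other endpoint.

Let $M=\sup_{s,k}|X_s(k)|$. For $B_j\subset S$ we have $\dist(k,B_j)\ge\max\{2,|i-j|\}$, so \eqref{state} gives $\Exp M\le C\langle x\rangle$. By the maximum principle,
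\[
|X_s-\tilde X_s|(y)\le CM\sum_ke^{-|y-k|},\qquad y\in\Lambda' .
\]
Restricting a control to $\Lambda'$, or extending it by zero, does not increase its control cost. Therefore
\[
|V^S_\Lambda(t,x)-V^S_{\Lambda'}(t,x)|\le Ce^{-R/2}\langle x\rangle .
\]
Take difference quotients with step $e^{-R/4}$ in unit directions of $L^2(B_i)$, and use \eqref{entry}. This gives $\|DV^S_\Lambda-DV^S_{\Lambda'}\|_i\le Ce^{-R/4}\langle x\rangle$. Thus (iii) holds after replacing $\kappa$ by $\kappa/4$.

\medskip
\noindent\textsc{Step 7.} \emph{Conclusion.}

By Lemma \ref{approx}, the assertions about $V_\Lambda$ in (i), the bounds (ii) and (iii), and the identity \eqref{regret} with $S=\Lambda$ hold without the regularity assumption. The feedbacks in (i) and (iv) are bounded and Lipschitz on $E$. By truncation of $f$ and Lemma \ref{apriori}, the closed-loop equations have unique strong solutions.

By \eqref{regret} and \eqref{gap}, a control is optimal exactly when it is given by the feedback in (i). Together with Section 2.1 this proves (i). The same two formulas and (iii) give
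\[
J_\Lambda(t,x;u^R)-V_\Lambda(t,x)\le Ce^{-2\kappa R}\,\Exp\int_t^T\bigl(|\Lambda|+\|X_s\|^2\bigr)\,ds ,
\]
and (iv) follows from \eqref{state}.
\end{proof}

\appendix
\section{}

\begin{lem}\label{approx}
Let Assumptions \ref{A1} and \ref{A2} hold. There are regular data, satisfying them with $3K$ in place of $K$, whose value functions $V_n$ have the following property on every domain. For each $t<T$, the functions $V_n(t,\cdot)$ and $DV_n(t,\cdot)$ converge uniformly on bounded subsets of $E$, and $\lim V_n=V_\Lambda$ on $L^\infty(\Lambda)$. Moreover, \eqref{regret} with $S=\Lambda$ holds for the original data and all $x\in L^\infty(\Lambda)$.
\end{lem}

\begin{proof}
The assumption on $f''$ implies $|f'(x)|=O(e^{K|x|})$. Choose smooth functions $0<\psi_n\le1$, equal to $1$ on $[-n,n]$, with $|\psi_n'|\le2K\psi_n$ and $\psi_n(x)=O(e^{-2K|x|})$. Define $f_n(0)=f(0)$ and $f_n'=\psi_nf'$. Then $f_n,f_n',f_n''$ are bounded, $f_n'\le K$, and $|f_n''|\le3K(1+|f_n'|)$.

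In the running cost, replace $h(y,X(y))$ by the average of $h(y,X(z))$ over $z$ in the interval $((k-1)2^{-n},k2^{-n}]$ that contains $y$. The result has the form $\int h_n(z,X(z))\,\mu_n(dz)$, where $\mu_n$ has a bounded density, $\mu_n(B_j)=\mu(B_j)$, and $h_n$ obeys the same bounds as $h$. These data are regular.

Let $x$ range over a ball of $L^\infty$. By Lemma \ref{apriori}, the approximate state equals $X$ as soon as $n$ exceeds a finite random variable that does not depend on $x$ or $u$. For fixed $s>t$ and almost every noise path, the mild formulation shows that the functions $X_s$ are equicontinuous as $x$ and $u$ vary. By dominated convergence, the costs converge uniformly in $x$ and $u$. Hence $V_n\to V_\Lambda$ uniformly on balls of $L^\infty$.

By \eqref{grad}, the $V_n$ are uniformly Lipschitz for the $L^1$ norm. Since $\|x1_{|x|>M}\|_{L^1}\le\|x\|^2/M$, they converge uniformly on balls of $E$. Their Hessians are uniformly bounded by Step 5, so by interpolation their gradients also converge uniformly on balls. Finally, \eqref{regret} passes to the limit by dominated convergence.
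\end{proof}

\end{document}
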